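# Second-order asymptotics and instability of the stiffness of shell lattice metamaterials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Liu proved that the stiffness of a thin periodic shell, divided by its volume fraction, converges to a membrane energy called the asymptotic directional stiffness (ADS). We determine the next term of this limit for every smooth middle surface and every strain, with an explicit error estimate. The convergence is quadratic in the thickness exactly when the membrane cell problem has a solution of finite bending energy. In general it can be arbitrarily slow. We also list all surfaces and strains that attain the upper bound of ADS, and compute the bulk modulus of triply periodic minimal surfaces (TPMS) up to an error of fifth order in the volume fraction. Finally, we show that the limit is zero, for all strains, on a generic surface of class $C^2$.

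## 1 Introduction

Shell lattices built on TPMS are valued for their stiffness at low density. Zhang and Liu [1] explained this by studying the effective stiffness $E_\epsilon$ of a shell of thickness $2\epsilon$ and volume fraction $\rho_\epsilon$. Their convergence theorem states that
$$E_\epsilon/\rho_\epsilon=E_A+o(1),$$
where the ADS $E_A$ is the value of a membrane problem on the middle surface. They bounded $E_A$ from above, gave a pointwise criterion for equality, and deduced that TPMS maximize the asymptotic bulk modulus.

This limit does not say how thin a shell must be before ADS describes it. Nor does it distinguish the bulk moduli of two TPMS. The difficulty is that the membrane equations change type with the Gaussian curvature, and their solution is only known to lie in an abstract completion. The usual expansion around a smooth corrector is therefore unavailable.

We obtain the next term with no assumption on the curvature or on the corrector. The results are as follows.

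- We prove a second-order convergence theorem (Theorem 1). It characterizes quadratic convergence (Corollary 1). We also show that no rate holds for all smooth surfaces (Theorem 2).
- We solve the optimality condition of [1] for every strain. Equality occurs only for planes, minimal surfaces under hydrostatic strain, and cylinders under axial stress (Theorem 3).
- We show that the first correction to the bulk modulus of a TPMS depends on the surface only through its area and Euler characteristic (Theorem 4).
- We prove that ADS can be made arbitrarily small by an arbitrarily small $C^{2,\alpha}$ perturbation, for any $\alpha<1$, and that it vanishes generically (Theorem 5).

## 2 Related work

**Shell lattices.** The convergence theorem of [1] adapts the generalized membrane theory of Ciarlet and Lods [3]. Qualitative limits for thickened periodic structures were studied earlier by Bouchitté and Fragalà [4]. For heat conduction, Zhang and Liu [2] proved that the normalized conductivity converges with error $O(\epsilon^2)$, and they found the equality cases of the corresponding bound. Their corrector solves a Poisson equation and is smooth. Theorem 2 shows that this error estimate does not extend to all elastic shells.

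**Asymptotic analysis.** Error estimates for two-dimensional shell models go back to Koiter [5]. Dauge and Faou [6] give estimates for clamped shells in terms of wavelengths of the two-dimensional solution. Energies of cubic order in the thickness that couple stretching, bending and curvature appear in formal expansions such as [7]. Baiocchi and Lovadina [8] related the order of the energy of a two-dimensional shell model to interpolation between membrane and bending spaces, and our term $R(\epsilon)$ is a functional of that kind. Our estimate concerns the difference between the three-dimensional energy and its limit, and its constant does not involve the solution. The proof uses Korn inequalities on surfaces [9] and moments across the thickness, as in Griso's decomposition [10].

**Sensitivity to geometry.** It is noted in [1] that ADS can react strongly to small geometric errors in special cases. Nassar [11] found numerically periodic graphs whose effective membrane moduli are all nearly zero. Periodically wrinkled Koiter shells are homogenized in [12]. We use ripples aligned with the asymptotic lines. The idea of adding rank-one strains one oscillation at a time comes from Nash [13].

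## 3 Preliminary

### 3.1 Shell lattice

**Construction.** Let $Y=[-1,1]^3$ and $\mathbb T^3=\mathbb R^3/(2\mathbb Z)^3$. Unless stated otherwise, $S\subset\mathbb T^3$ is a smooth, closed, connected, oriented embedded surface. The shell $\Omega_\epsilon$ is its $\epsilon$-neighborhood, and $\rho_\epsilon=|\Omega_\epsilon|/|Y|$.

**Notations.** Let $n$ be the unit normal, $P=I-n\otimes n$, and $B=-dn$. The mean and Gaussian curvatures are $H=\frac12\operatorname{tr}B$ and $K_G$. The surface differential $dU$ of a vector-valued map is a $3\times3$ matrix with $dU\,n=0$. For a tangent field $v$ we write $\nabla v=P\,dv$. The mean over $S$ is $\langle\cdot\rangle$, the corresponding $L^2$ norm is $\|\cdot\|$, and the $H^k$ norm is $\|\cdot\|_k$.

The base material has elastic tensor $\mathsf C$, with Lamé coefficients satisfying $\mu>0$ and $3\lambda+2\mu>0$. Its Poisson ratio is $\nu$. Set
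$$\nu_0=\frac{\lambda}{\lambda+2\mu},\qquad \lambda_0=2\mu\nu_0,\qquad a=\frac{\lambda_0+\mu}{\mu}=\frac{1+\nu}{1-\nu}.$$
For a symmetric tangential tensor $h$, put
$$Ah=\lambda_0(\operatorname{tr}h)P+2\mu h,\qquad Q(h)=Ah:h,\qquad \|h\|_A^2=\langle Q(h)\rangle .$$

### 3.2 Effective stiffness

Fix a symmetric macro-strain $\mathsf E$. A displacement $V$ is *admissible* if $V-\mathsf Ex$ is periodic and belongs to $H^1(\Omega_\epsilon)$. With $e(V)=\operatorname{sym}\nabla V$, the effective stiffness is given by
$$\frac{E_\epsilon}{\rho_\epsilon}=\inf_V\mathcal E(V),\qquad \mathcal E(V)=\frac1{|\Omega_\epsilon|}\int_{\Omega_\epsilon}\mathsf Ce(V):e(V).$$

On $S$ we consider displacements $U(p)=\mathsf Ep+v+wn$, where $v$ is tangent and $v,w$ are periodic. Their membrane strain, rotation and bending strain are
$$\begin{aligned}
\gamma(U)&=\operatorname{sym}(P\,dU)=P\mathsf EP+\operatorname{sym}\nabla v-wB,\\
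\theta(U)&=dU^{\top}n=P\mathsf En+Bv+\nabla w,\\
\kappa(U)&=\operatorname{sym}\nabla\theta(U)+\operatorname{sym}(B\,dU).
\end{aligned}$$
The same operators act on periodic fields, with $\mathsf E=0$. Let $\mathcal A$ be the set of all $U$ with $v\in H^1$ and $w\in H^2$.

Let $g$ be the element of least $A$-norm in the $L^2$ closure of $\gamma(\mathcal A)$, and let $\sigma=Ag$. The ADS of [1] is $E_A=\|g\|_A^2$. By orthogonality,
$$\langle\sigma:\gamma(u)\rangle=0\quad(u\in H^1\text{ periodic}),\qquad \langle\sigma:(\gamma(U)-g)\rangle=0\quad(U\in\mathcal A).\tag{1}$$
We assume no regularity of $g$ beyond $L^2$.

## 4 Asymptotic analysis

### 4.1 Second-order convergence theorem

The next term involves three explicit expressions in $g$:
$$\begin{aligned}
m&=\operatorname{sym}(B\sigma)-2H\sigma,\\
\kappa_*&=Bg+gB+\nu_0(\operatorname{tr}g)B+A^{-1}m,\\
\beta&=\tfrac13\big\langle 2\mu|Bg-gB|^2+K_G\,(Q(g)-E_A)-Q(A^{-1}m)\big\rangle .
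\end{aligned}$$
Define
$$\Phi_\epsilon(U)=\|\gamma(U)-g\|_A^2+\frac{\epsilon^2}{3}\|\kappa(U)-\kappa_*\|_A^2,\qquad R(\epsilon)=\inf_{U\in\mathcal A}\Phi_\epsilon(U).$$

**Theorem 1.** *There are $C,\epsilon_0>0$, depending only on $S,\lambda,\mu$, such that for $|\mathsf E|\le1$ and $0<\epsilon<\epsilon_0$,*
$$\Big|\frac{E_\epsilon}{\rho_\epsilon}-E_A-\beta\epsilon^2-R(\epsilon)\Big|\le C\epsilon^{1/3}\big(R(\epsilon)+\epsilon^2\big).\tag{2}$$

The proof is in Appendix A. Since $g$ lies in the closure of $\gamma(\mathcal A)$, we have $R(\epsilon)\to0$. Thus (2) contains the convergence theorem of [1], which is not used in the proof.

**Remark 1.** A membrane can approach its relaxed strain through increasingly wrinkled displacements at no cost. A shell pays for the wrinkles in bending, and $R(\epsilon)$ is the cost of the best compromise. The terms $\kappa_*$ and $\beta$ arise because the inner and outer layers of a curved shell have different metrics.

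### 4.2 The rate of convergence

**Corollary 1.** *Under the hypotheses of Theorem 1, $E_\epsilon/\rho_\epsilon\ge E_A+\beta\epsilon^2-C\epsilon^{7/3}$ for small $\epsilon$. Moreover,*
$$\lim_{\epsilon\to0}\frac{E_\epsilon/\rho_\epsilon-E_A}{\epsilon^2}=\beta+\frac13\inf\big\{\|\kappa(U)-\kappa_*\|_A^2:\ U\in\mathcal A,\ \gamma(U)=g\big\},\tag{3}$$
*with $\inf\emptyset=+\infty$. In particular, the error is $O(\epsilon^2)$ if and only if $g=\gamma(U)$ for some $U\in\mathcal A$.*

*Proof.* The lower bound follows from (2) and $R\ge0$. As $\epsilon$ decreases, $R(\epsilon)/\epsilon^2$ increases to a limit $R_0$ that is at most the last term of (3).

Suppose $R_0<\infty$, and choose $U_\epsilon$ with $\Phi_\epsilon(U_\epsilon)\le R(\epsilon)+\epsilon^3$. By the Korn inequality (A.3), their components $(v,w)$ are bounded in $H^1\times H^2$ modulo rigid motions. A weak limit $U$ satisfies $\gamma(U)=g$ and $\frac13\|\kappa(U)-\kappa_*\|_A^2\le R_0$. So $R_0$ equals the last term of (3) in all cases, and (2) gives the claim. ∎

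Thus $E_\epsilon/\rho_\epsilon$ never falls below ADS by more than $O(\epsilon^2)$. There is no universal rate on the other side.

**Theorem 2.** *Let $S_0$ contain a flat strip $(\mathbb R/2\mathbb Z)\times(-l,l)\times\{0\}$, and let $\mathsf E=e_1\otimes e_1$. For every positive function $\eta$ with $\eta(\epsilon)\to0$ as $\epsilon\to0$, there are smooth surfaces $S$, arbitrarily $C^\infty$-close to $S_0$, for which*
$$\limsup_{\epsilon\to0}\frac{E_\epsilon/\rho_\epsilon-E_A}{\eta(\epsilon)}=+\infty .$$

The proof is in Appendix B.2.

### 4.3 Achieving the upper bound of ADS

Let $E_M=\|P\mathsf EP\|_A^2$. By [1, Theorem 3], $E_A\le E_M$, with equality if and only if
$$(aB+2HP)\,\mathsf En=0,\qquad (a-1)H\operatorname{tr}(P\mathsf EP)+B:\mathsf E=0\tag{4}$$
everywhere on $S$. In [1] this system is solved for hydrostatic strain, and it is shown that only planes satisfy it for all strains. We solve it for each strain separately.

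**Theorem 3.** *Let $\mathsf E\ne0$. Then $E_A=E_M$ if and only if one of the following holds:*

1. *$S$ is a plane.*
2. *$S$ is minimal and $\mathsf E$ is a multiple of $I$.*
3. *$S$ is invariant under all translations along a unit vector $d$, and $\mathsf E$ is a multiple of $d\otimes d-\nu(I-d\otimes d)$.*

*Proof.* Each case satisfies (4) by substitution. If $\mathsf E$ is a multiple of $I$, then (4) reduces to $H=0$. Assume from now on that (4) holds and that $\mathsf E$ is not a multiple of $I$.

Let $\mathcal O$ be the open set of unit vectors that are not eigenvectors of $\mathsf E$. For $n\in\mathcal O$ put $t_1=P\mathsf En/|P\mathsf En|$, $t_2=n\times t_1$, and $\ell_i(n)=t_i\cdot\mathsf Et_i$. At points of $S$ with normal in $\mathcal O$, (4) says that $t_1,t_2$ are principal directions and that their curvatures satisfy
$$k_2=-(a+1)k_1,\qquad k_1\big[(2-a)(1+a)\ell_1-(a^2+a+2)\ell_2\big]=0.\tag{5}$$
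We claim that $k_1=0$ at all such points.

Suppose not. The Gauss map is then open near some point, so the bracket in (5) vanishes on an open subset of the sphere. After multiplication by $|P\mathsf En|^2$ the bracket is a polynomial in $n$. It therefore vanishes on all of $\mathcal O$.

Consider a great circle through two eigenvectors with different eigenvalues. Along it, $\ell_1$ varies while $\ell_2$ equals the third eigenvalue. Hence $a=2$ and the third eigenvalue is zero. Pairing a simple eigenvalue with each of the other two shows that $\mathsf E$ is a multiple of some $d\otimes d$.

To exclude this case, let $W$ be a component of $\{K_G\ne0\}$, and write $z=n\cdot d=\cos\phi$. On $W\cap\{0<|z|<1\}$ the spherical angles $(\phi,\psi)$ of $n$ are principal coordinates. With $r_i=1/k_i$ we have
$$p_\phi=-r_1n_\phi,\qquad p_\psi=-r_2n_\psi,\qquad r_1=-3r_2 .$$
Equality of mixed derivatives gives $\partial_\psi r_1=0$ and $\partial_\phi r_2=-4r_2\cot\phi$. So $r_2\sin^4\phi$ is locally constant. In $W$, the set $\{z=0\}$ is nowhere dense and $\{|z|=1\}$ is discrete. It follows that on $\overline W$,
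$$K_G=-c(1-z^2)^4,\qquad |B|^2=-\tfrac{10}{3}K_G,$$
for a constant $c>0$.

In particular $|\nabla z|\le|B|\le C(1-z^2)$. If $\partial W$ were nonempty, we could follow a shortest path to it from a point of $W$ with $|z|<1$. Gronwall's inequality would give $|z|<1$, hence $K_G\ne0$, at the endpoint, which is impossible. So $W=S$, and the Gauss map is onto. At a point with $z=1$ we then get $K_G=0$, a contradiction. This proves the claim.

Thus $dn=0$ wherever $n\in\mathcal O$. If $n$ takes a value in $\mathcal O$, that level set is open and closed, and $S$ is a plane. Otherwise, connectedness puts all normals in one eigenspace. If $S$ is not a plane, this eigenspace is a plane $d^\perp$. Then $S$ is invariant along $d$, $H\not\equiv0$, and $\mathsf E=c_1(I-d\otimes d)+c_2\,d\otimes d$. The second equation of (4) gives $(a+1)c_1+(a-1)c_2=0$, that is, $c_1=-\nu c_2$. ∎

**Remark 2.** Equality for two linearly independent strains already forces a plane. For genus at least two, equality occurs only for a TPMS under hydrostatic strain.

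## 5 The bulk modulus of TPMS beyond leading order

Let $K_\epsilon$ denote $E_\epsilon$ for $\mathsf E=I/3$, and put $K^*=\frac49(\lambda_0+\mu)$. By [1], $K_\epsilon=K^*\rho_\epsilon+o(\rho_\epsilon)$ on a TPMS. For these surfaces the correction is explicit, and the remainder is smaller than in (2).

**Theorem 4.** *If $S$ is minimal with Euler characteristic $\chi$, then*
$$K_\epsilon=K^*\rho_\epsilon\big(1+a\,c_S\,\rho_\epsilon^2\big)+O(\rho_\epsilon^5),\qquad c_S=\frac{\pi|\chi|\,|Y|^2}{2|S|^3}.\tag{6}$$

*Proof.* We use the two-field method of Prager and Synge [14]. Take $\mathsf E=I$ and coordinates $x=p+tn$, whose Jacobian is $J=1+K_Gt^2$. Define
$$V=x-at\,n,\qquad \Sigma=\frac{2\mu a}{J}\Big[(P+2tB)(P-tB)+(\epsilon^2-t^2)|B|^2\,n\otimes n\Big].$$
Since $H=0$, the Codazzi equation gives $\operatorname{div}B=0$ for the covariant divergence. Hence, for periodic $u$,
$$\int_SP:du=0,\qquad \int_SB:du=-\int_S|B|^2\,n\cdot u .$$
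An integration by parts in $t$ now yields
$$\int_{\Omega_\epsilon}\Sigma:\nabla u=2\mu a\int_{-\epsilon}^{\epsilon}\!\int_S\Big[(P+2tB):du+(\epsilon^2-t^2)|B|^2\,n\cdot\partial_tu\Big]=0 .$$
So the symmetric field $\Sigma$ is self-equilibrated.

The strain of $V$ is $P+atB(P-tB)^{-1}+(1-a)\,n\otimes n$. Both $\mathsf Ce(V)$ and $\Sigma$ therefore equal $2\mu a(P+tB)+O(\epsilon^2)$. The excess $\mathcal E(V)-\inf\mathcal E$ is at most their squared distance in the normalized compliance norm, which is $O(\epsilon^4)$.

The energy density of $V$ is $4\mu a(1-3aK_Gt^2)+O(t^4)$. Averaging with weight $J$ and dividing by $9$ gives
$$K_\epsilon/\rho_\epsilon=K^*\big(1-a\langle K_G\rangle\epsilon^2\big)+O(\epsilon^4).$$
Finally, $\langle K_G\rangle=-2\pi|\chi|/|S|$ and $\rho_\epsilon|Y|=2\epsilon|S|+O(\epsilon^3)$. ∎

The standard data for the cubic cell of side one [15] give the following values. At equal and sufficiently small volume fraction, the bulk moduli decrease from left to right for every isotropic base material.

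| | P | I-WP | D | Gyroid |
|---|---|---|---|---|
| Area | 2.345 | 3.464 | 3.838 | 3.091 |
| $\chi$ | −4 | −12 | −16 | −8 |
| $c_S$ | 0.487 | 0.453 | 0.445 | 0.425 |

**Relation to the Hashin–Shtrikman bound.** In our notation the bound [16] is $K^{HS}(\rho)=K^*\rho/(1-a\rho/3)$. By (6),
$$K^{HS}(\rho_\epsilon)-K_\epsilon=\tfrac a3K^*\rho_\epsilon^2+O(\rho_\epsilon^3).$$
Every TPMS shell of uniform thickness thus misses the bound at second order, with the same coefficient.

## 6 Sensitivity of ADS

Fix a closed connected oriented surface $M$ and $0\le\alpha<1$. Let $\mathcal X_\alpha$ be the set of embeddings $M\to\mathbb T^3$ that are $C^{2,\alpha}$ limits of smooth maps. It is a Baire space, and $\mathcal X_0$ consists of all $C^2$ embeddings.

**Theorem 5.** *For every $\eta>0$, the smooth embeddings that satisfy $E_A\le\eta|\mathsf E|^2$ for all $\mathsf E$ are dense in $\mathcal X_\alpha$. On a dense $G_\delta$ subset of $\mathcal X_\alpha$,*
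$$\lim_{\epsilon\to0}E_\epsilon/\rho_\epsilon=0\quad\text{for every }\mathsf E .$$

The proof is in Appendix B.3.

**Remark 3.** Near every TPMS there are smooth surfaces whose mean curvature is uniformly as small as we like, and whose asymptotic bulk modulus is also as small as we like. Nearly minimal surfaces need not be nearly optimal. This effect requires a very thin shell: by (B.3), sufficiently small perturbations cause no such loss at a fixed thickness.

## 7 Conclusion

We have determined the first correction to the convergence theorem for shell lattices, and characterized when it is quadratic in the thickness. We have also found all equality cases in the upper bound of ADS, ranked TPMS by their bulk modulus at small density, and shown that ADS vanishes on generic $C^2$ surfaces.

**Limitation and future work.** We do not claim that the exponent $1/3$ in (2) is optimal. The ripples used for Theorem 5 are not small in $C^3$, and we do not know whether ADS vanishes generically in $C^k$ for $k\ge3$. All results concern linear elasticity and uniform thickness.

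## Appendix A. Proof of Theorem 1

Throughout, $\epsilon$ is small and $\delta=\epsilon^{1/3}$. Constants in $\lesssim$ and $O(\cdot)$ depend only on $S,\lambda,\mu$. For fields, $O(\cdot)$ refers to $\|\cdot\|$. Norms of fields that depend on $t\in(-\epsilon,\epsilon)$ include the root mean square in $t$.

### A.1 Korn inequalities

For a tangent field $r$, put $\kappa(U,r)=\operatorname{sym}\nabla r+\operatorname{sym}(B\,dU)$, so that $\kappa(U)=\kappa(U,\theta(U))$. Differentiating $\theta=dU^\top n$ gives $\nabla\theta=n\cdot\nabla^2U-dU^\top B$. Thus $\kappa(U)=n\cdot\nabla^2U$, and
$$B\nabla\theta(U)=B\kappa(U)-B\gamma(U)B.\tag{A.1}$$

Korn's inequality for tangent fields on a closed surface, combined with interpolation, gives
$$\|v\|_1\lesssim\|\operatorname{sym}\nabla v\|+\|v\|_{-1}.\tag{A.2}$$

Let $\mathcal N$ be the space of periodic fields with $\gamma=\kappa=0$. By the rigid displacement lemma [9], they are locally of the form $c+c'\times p$. They therefore extend to strain-free periodic displacements of the shell that are affine in $t$. Let $\pi_{\mathcal N}$ be the $L^2$ projection onto $\mathcal N$. For $U=\mathsf Ep+u$ and $u,r\in H^1$,
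$$\|u\|_1+\|r\|_1\lesssim 1+\|\gamma(U)\|+\|\kappa(U,r)\|+\|r-\theta(U)\|+\|\pi_{\mathcal N}u\|.\tag{A.3}$$
Indeed, for $\mathsf E=0$, (A.2) gives this bound with $\|u\|+\|r\|$ in place of $1$. The usual contradiction argument with Rellich's theorem removes these two terms, since the other four vanish only for $u=r=0$. The affine part contributes the constant $1$.

### A.2 Smoothing

**Lemma 1.** *Let $\Lambda\ge\epsilon$. Suppose that $U=\mathsf Ep+v+wn$ and a tangent field $r$ satisfy*
$$\|\gamma(U)-g\|+\|r-\theta(U)\|+\epsilon\big(\|v\|_1+\|w\|_1+\|r\|_1\big)\lesssim\Lambda .$$
*Then there is a smooth $U'\in\mathcal A$ such that*
$$\Phi_\epsilon(U')\le\|\gamma(U)-g\|_A^2+\tfrac{\epsilon^2}3\|\kappa(U,r)-\kappa_*\|_A^2+C\delta\Lambda^2,\tag{A.4}$$
$$\|\gamma(U')\|_2+\|\theta(U')\|_1+\|\kappa(U')\|+\delta^2\|\kappa(U')\|_1\lesssim\Lambda/\epsilon .\tag{A.5}$$
*In addition,*
$$\epsilon^2\big|\langle\sigma:(B\nabla r-B\kappa(U,r)+BgB)\rangle\big|\lesssim\delta\Lambda^2.\tag{A.6}$$

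*Proof.* **Normal component.** Let $L=\delta^{-2}=\delta/\epsilon$. Let $\Pi$ be the spectral projection of the Hodge Laplacian onto eigenvalues at most $L^2$, acting on functions and on tangent fields. It commutes with the gradient of functions. Set
$$z=r-\theta(U),\qquad \xi=\nabla w+z=r-Bv-P\mathsf En,\qquad w'=\Pi w,\qquad y=(1-\Pi)\xi .$$
Since $\|\xi\|_1\lesssim\Lambda/\epsilon$ and $\|z\|\lesssim\Lambda$,
$$\|y\|_1+L\|y\|\lesssim\Lambda/\epsilon,\qquad \|\Pi z\|_1\lesssim\delta\Lambda/\epsilon .$$
From $\nabla w'=\Pi\xi-\Pi z$ we get $\|w'\|_2+L^{-1}\|w'\|_3\lesssim\Lambda/\epsilon$. Also,
$$\|w-w'\|\le L^{-1}\|\nabla(w-w')\|\le L^{-1}(\|y\|+\|z\|)\lesssim\delta\Lambda .$$

**Tangential component.** Let $U'=\mathsf Ep+v'+w'n$, where $v'$ minimizes $\|\gamma(U')-g\|_A$ and $v'-v$ is orthogonal to the Killing fields. Comparison with the choice $v'=v$, followed by Korn's inequality, gives
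$$\|\gamma(U')-g\|_A\le\|\gamma(U)-g\|_A+C\delta\Lambda,\qquad \|v'-v\|_1\lesssim\Lambda .\tag{A.7}$$
By (1), the Euler equation is $\operatorname{div}A\gamma(U')=0$. This is a strongly elliptic system for $v'$ with smooth data. Hence $v'$ is smooth and
$$\|v'\|_3\lesssim1+\|w'\|_2+\|v'\|\lesssim\Lambda/\epsilon .$$
This proves (A.5). Since $r-\theta(U')=y+\Pi z+B(v-v')$, we also have
$$\begin{aligned}\nabla r&=\nabla\theta(U')+\nabla y+O(\delta\Lambda/\epsilon),\\ \kappa(U,r)&=\kappa(U')+\operatorname{sym}\nabla y+O(\delta\Lambda/\epsilon).\end{aligned}\tag{A.8}$$

**Cross terms.** We claim that
$$|\langle\nabla y:F\rangle|\lesssim\delta(\Lambda/\epsilon)^2\tag{A.9}$$
for $F=A\kappa(U')$, and for $F=\mathcal Lg$ with $\mathcal L$ any fixed smooth pointwise linear map.

If $\|F\|_1\lesssim\Lambda/\epsilon$, then (A.9) follows by integration by parts. If $\|F\|\lesssim\Lambda$, it follows from Cauchy–Schwarz. The splitting $g=\gamma(U')+(g-\gamma(U'))$ therefore handles $\mathcal Lg$.

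Next, $\|\kappa(U')-\nabla^2w'\|_1\lesssim\Lambda/\epsilon$, so only $F=A\nabla^2w'$ remains. Here
$$\operatorname{div}(A\nabla^2w')=(\lambda_0+2\mu)\nabla\Delta w'+2\mu K_G\nabla w' .$$
The first term is orthogonal to $y$. The second contributes $O(\|y\|\Lambda/\epsilon)$. This proves (A.9).

Now expand $\|\kappa(U,r)-\kappa_*\|_A^2$ using (A.8). Bound the cross term by (A.9), and discard $\|\operatorname{sym}\nabla y\|_A^2\ge0$. Together with (A.7), this gives (A.4). Finally, by (A.1), (A.7) and (A.8),
$$B\nabla r-B\kappa(U,r)+BgB=B(\nabla y-\operatorname{sym}\nabla y)+O(\delta\Lambda/\epsilon),$$
so (A.9) gives (A.6). ∎

### A.3 Expansion of the energy

Use coordinates $x=p+tn$. Their Jacobian is $J=1-2Ht+K_Gt^2$. Let $T=(P-tB)^{-1}$ on the tangent plane, so that $\nabla V=dV\,T+\partial_tV\otimes n$. Put
$$\begin{aligned}G&=\operatorname{sym}\big((P-tB)\,dV\big),\\ s&=dV^\top n+(P-tB)\partial_tV,\\ q&=n\cdot\partial_tV+\nu_0\operatorname{tr}(TGT).\end{aligned}$$
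Completing the square in the normal strain gives
$$\mathsf Ce(V):e(V)=Q(TGT)+\mu|Ts|^2+(\lambda+2\mu)q^2 .\tag{A.10}$$

A bar denotes the mean over $t$, and $\widehat h=3\epsilon^{-2}\,\overline{th}$. Thus $\bar h+t\widehat h$ is the orthogonal projection of $h$ onto functions affine in $t$. Set
$$f_*=-\nu_0\operatorname{tr}g,\qquad \Gamma=-\widehat G-f_*B,\qquad \Lambda(V)=\epsilon+\|G-g\|+\|s\|+\|q\| .$$

**Lemma 2.** *Every admissible $V$ satisfies*
$$\mathcal E(V)=E_A+\beta\epsilon^2+\|\bar G-g\|_A^2+\tfrac{\epsilon^2}3\|\Gamma-\kappa_*\|_A^2+\mathcal P+2\mathcal D+O\big(\epsilon\Lambda(V)^2\big),$$
*where*
$$\begin{aligned}\mathcal P&=\|G-\bar G-t\widehat G\|_A^2+\mu\|s\|^2+(\lambda+2\mu)\|q\|^2,\\ \mathcal D&=\big\langle\sigma:\big(\bar G-g+\tfrac{\epsilon^2}3(B\widehat G+BgB)\big)\big\rangle .\end{aligned}$$

*Proof.* We have $TgT=g+tg_1+t^2g_2+O(t^3)$, where $g_1=Bg+gB$ and $g_2=B^2g+BgB+gB^2$. Insert $G=g+(G-g)$ into $JQ(TGT)$. Expand in $t$ to second order in the term quadratic in $g$, to first order in the mixed term, and to order zero in the last term. Up to $O(\epsilon\Lambda(V)^2)$, the mean of $J$ times (A.10) is
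$$E_A+2\langle\sigma:(\bar G-g)\rangle+\|\bar G-g\|_A^2+\mathcal P+\tfrac{\epsilon^2}3\langle X\rangle .$$
Here, with $k=\widehat G+g_1$,
$$\begin{aligned}
X&=Q(k)-4H\sigma:k+4\sigma:B\widehat G+2\sigma:g_2+K_GQ(g)\\
&=Q(k)+2m:k+2\sigma:(B\widehat G+BgB)+2\mu|Bg-gB|^2+K_GQ(g).
\end{aligned}$$
The second line uses $\sigma:(B^2g-BgB)=\mu|Bg-gB|^2$. Since $k+A^{-1}m=\kappa_*-\Gamma$, we have $Q(k)+2m:k=Q(\Gamma-\kappa_*)-Q(A^{-1}m)$. Dividing by the mean of $J$, which is $1+\epsilon^2\langle K_G\rangle/3$, completes the proof. ∎

### A.4 Upper bound

Let $\Lambda^2=R(\epsilon)+\epsilon^2$. Choose $U\in\mathcal A$ with $\Phi_\epsilon(U)\le R(\epsilon)+\epsilon^3$ and $\pi_{\mathcal N}(U-\mathsf Ep)=0$. By (A.3), Lemma 1 applies with $r=\theta(U)$. It gives $U'$ with $\Phi_\epsilon(U')\le R(\epsilon)+C\delta\Lambda^2$.

Write $\gamma,\theta,\kappa$ for the fields of $U'$, and define
$$f=-\nu_0\operatorname{tr}\gamma,\qquad f_1=-\nu_0\operatorname{tr}(B\gamma+\gamma B-\kappa-fB),\qquad Z=\tfrac12(f_1n-\nabla f),$$
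$$V=U'+t(fn-\theta)+t^2Z .$$
This displacement is admissible. Direct differentiation and (A.1) give
$$\begin{aligned}
G&=\gamma-t(\kappa+fB)+t^2\big(\operatorname{sym}(B\kappa)-B\gamma B+fB^2+\gamma(Z)\big)-t^3\operatorname{sym}(B\,dZ),\\
s&=\tfrac{t^2}2(B\nabla f+\nabla f_1).
\end{aligned}$$
By (A.5), $P\,dZ=-\frac12(\nabla^2f+f_1B)=O(\Lambda/\epsilon)$ and $s=O(\delta\Lambda)$. The choice of $f$ and $f_1$ cancels the terms of order $0$ and $1$ in $q$, so $q=O(\epsilon\Lambda)$. Therefore
$$\Lambda(V)\lesssim\Lambda,\qquad \bar G=\gamma+O(\epsilon\Lambda),\qquad \Gamma=\kappa+O(\Lambda),\qquad \mathcal P\lesssim\delta^2\Lambda^2 .$$
In $\mathcal D$, the terms $\gamma-g$ and $\gamma(Z)$ vanish by (1), and the terms in $\kappa$ and $f$ cancel. What remains is
$$\mathcal D=\tfrac{\epsilon^2}3\langle\sigma:B(g-\gamma)B\rangle+O(\epsilon^3\Lambda)=O(\epsilon\Lambda^2).$$
Lemma 2 now gives
$$E_\epsilon/\rho_\epsilon\le E_A+\beta\epsilon^2+R(\epsilon)+C\delta\big(R(\epsilon)+\epsilon^2\big).\tag{A.11}$$

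### A.5 Lower bound

Choose a smooth admissible $V$ with $\mathcal E(V)\le E_\epsilon/\rho_\epsilon+\epsilon^3$. Write $V=\mathsf E(p+tn)+v+wn$, where $v$ and $w$ now depend on $t$. After subtracting a rigid motion, we may assume $\pi_{\mathcal N}(\bar v+\bar wn)=0$. Put
$$\Lambda=\Lambda(V),\qquad N=1+\|v\|_1+\|w\|,\qquad \Lambda'=\Lambda+\epsilon N .$$

**Variation across the thickness.** The definition of $q$ gives
$$n\cdot\partial_tV=n\cdot\mathsf En+\partial_tw=f_*+O(\Lambda).$$
By Poincaré's inequality in $t$,
$$w=\bar w+t(f_*-n\cdot\mathsf En)+O(\epsilon\Lambda).\tag{A.12}$$
Next, $s=2(P-tB)\mathsf En+\nabla w+Bv+(P-tB)\partial_tv$. Hence $\|\partial_tv\|_{-1}\lesssim\Lambda+N$, and so $\|v-\bar v\|_{-1}\lesssim\Lambda'$.

Also, $G=P\mathsf EP+\operatorname{sym}\nabla v-wB+O(\epsilon N)$. Subtracting the mean and using (A.12) gives $\operatorname{sym}\nabla(v-\bar v)=O(\Lambda')$. By (A.2),
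$$\|v-\bar v\|_1+\|w-\bar w\|\lesssim\Lambda' .\tag{A.13}$$

**Moments.** Let $\varpi=\frac32(1-t^2/\epsilon^2)$. This even weight has mean one, and $\widehat h=\overline{\varpi\,\partial_th}$. Define $w^\circ$, $U$, a tangent field $r$ and a function $f$ by
$$w^\circ=\overline{\varpi w},\qquad U=\mathsf Ep+\bar v+w^\circ n,\qquad \widehat V=-r+fn .$$
Then $f=f_*+O(\Lambda)$. By (A.12), $w^\circ-\bar w=O(\epsilon\Lambda)$, so $\gamma(U)=\gamma(\bar V)+O(\epsilon\Lambda)$. By (A.13), $P\,dV=P\,dU+O(\Lambda')$. Taking moments of $G$ and $s$ gives
$$\begin{aligned}
\bar G&=\gamma(\bar V)+\tfrac{\epsilon^2}3\big(\operatorname{sym}(B\nabla r)+fB^2\big),\\
\Gamma&=\kappa(U,r)+O(\Lambda'),\\
\overline{\varpi s}&=\theta(U)-r+O(\Lambda').
\end{aligned}\tag{A.14}$$
The first line is exact. The last line uses (A.13) and
$$\overline{t\varpi B\,\partial_tV}=-\overline{(t\varpi)'B(V-\bar V)}=O(\Lambda').$$

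**A priori bound.** We have $\|\widehat G\|\lesssim\|G-g\|/\epsilon$, and hence $\|\Gamma\|\lesssim\Lambda/\epsilon$. Combining (A.3), (A.13) and (A.14),
$$N+\|w^\circ\|_1+\|r\|_1\lesssim\Lambda/\epsilon+\epsilon N+\epsilon^2\|r\|_1 .$$
For small $\epsilon$ the last two terms are absorbed on the left. Thus $\Lambda'\lesssim\Lambda$, the pair $(U,r)$ satisfies the hypothesis of Lemma 1, and
$$\bar G=\gamma(U)+O(\epsilon\Lambda),\qquad \Gamma=\kappa(U,r)+O(\Lambda).$$

**Conclusion.** By (A.4) and $\Phi_\epsilon(U')\ge R(\epsilon)$,
$$\|\bar G-g\|_A^2+\tfrac{\epsilon^2}3\|\Gamma-\kappa_*\|_A^2\ge R(\epsilon)-C\delta\Lambda^2 .\tag{A.15}$$
By (1), (A.14) and (A.6),
$$\mathcal D=\tfrac{\epsilon^2}3\langle\sigma:(B\nabla r-B\kappa(U,r)+BgB)\rangle+O(\epsilon^2\Lambda)=O(\delta\Lambda^2).$$
By the definition of $\Lambda$, the two squared norms in Lemma 2 and $\mathcal P$ sum to at least $c\Lambda^2-C\epsilon^2$. Comparing Lemma 2 with (A.11) therefore gives $\Lambda^2\lesssim R(\epsilon)+\epsilon^2$. Lemma 2, (A.15) and $\mathcal P\ge0$ now give the lower bound in (2). ∎

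## Appendix B. Perturbations of the middle surface

### B.1 Common setting

For an embedding $x:M\to\mathbb T^3$, put $\gamma_x(u)=\operatorname{sym}(dx^\top du)$. For a symmetric covariant tensor $e\in L^2(M)$, define
$$\mathcal I(x,e)=\inf_{u\in C^\infty(M;\mathbb R^3)}\int_MQ_x\big(e+\gamma_x(u)\big)\,dA_x ,$$
where $Q_x$ and $dA_x$ use the induced metric. Then $E_A(x)$ is $\mathcal I(x,dx^\top\mathsf E\,dx)$ divided by the area.

As an infimum of continuous functions, $\mathcal I$ is upper semicontinuous on $C^1\times L^2$. Moreover, $\mathcal I(x,\cdot)^{1/2}$ is a seminorm bounded by $C\|\cdot\|$, locally uniformly in $x$.

Suppose that $x_j\to x$ in $C^1$ and $\gamma_{x_j}(u_j)\to\tau$ in $L^2$. Testing with $u+cu_j$ shows that
$$\limsup_j\mathcal I(x_j,e)\le\mathcal I(x,e+c\tau)\quad\text{for all }e\text{ and all }c\in\mathbb R.\tag{B.1}$$

On a graph $x=(\xi,h(\xi))$, the displacement $u=(Z-w\nabla h,\,w)$ has strain
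$$\gamma_x(u)=\operatorname{sym}\nabla Z-w\nabla^2h,\tag{B.2}$$
where the derivatives are Euclidean derivatives in $\xi$.

Finally, let $x$ be smooth and $\|x'-x\|_{C^0}\le\epsilon^2$. Then $\Omega_{\epsilon-\epsilon^2}(x)\subset\Omega_\epsilon(x')\subset\Omega_{\epsilon+\epsilon^2}(x)$. Stiffness increases with the domain, so by Theorem 1,
$$\frac{E_\epsilon(x')}{\rho_\epsilon(x')}\ge\frac{E_{\epsilon-\epsilon^2}(x)}{\rho_{\epsilon+\epsilon^2}(x)}=E_A(x)+o(1).\tag{B.3}$$

### B.2 Proof of Theorem 2

**A definite drop.** Let $x$ contain a flat strip as in the theorem. We claim that there is $b>0$ with the following property: there are surfaces $x'$, arbitrarily $C^\infty$-close to $x$, that still contain such a strip and satisfy $E_A(x')<E_A(x)-2b$.

Take a cutoff $\chi(\xi_2)\ge0$, not identically zero, supported in a substrip away from the central line. The stress $\chi\,e_1\otimes e_1$ annihilates every $\gamma_x(u)$. Hence $\int\chi g_{11}=\int\chi>0$, and $\sigma$ is not zero on this substrip. Choose a smooth function $\varphi$ supported in a small disc there, and a constant symmetric matrix $F$, such that $\int\varphi\,\sigma:F\ne0$.

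Take a smooth $h$ supported in the disc with $\nabla^2h=-F$ on $\operatorname{supp}\varphi$. Let $x_j$ be obtained by replacing the disc with the graph of $h/j$. By (B.2), the choice $Z=0$, $w=j\varphi$ has strain exactly $\varphi F$. For $e=dx^\top\mathsf E\,dx$ and a suitable $c$, (B.1) gives
$$\limsup_j\mathcal I(x_j,e)\le\int Q(g+c\varphi F)<\int Q(g)=\mathcal I(x,e).$$
The areas and the tensors $dx_j^\top\mathsf E\,dx_j$ converge, so the claim follows.

**Iteration.** Start with $x_1$ parametrizing $S_0$. Given $x_k$, let $b_k$ be its constant from the claim. By (B.3), we can choose $\epsilon_k<1/k$ and a closed $C^\infty$ neighborhood $\mathcal U_k$ of $x_k$, consisting of embeddings, such that
$$\eta(\epsilon_k)\le b_k/k,\qquad E_{\epsilon_k}/\rho_{\epsilon_k}\ge E_A(x_k)-b_k\ \text{ on }\mathcal U_k .$$
Use the claim to choose $x_{k+1}$ in the interior of $\mathcal U_k$. By upper semicontinuity, at the next step we may also require $\mathcal U_{k+1}\subset\mathcal U_k$ and
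$$E_A<E_A(x_k)-2b_k\ \text{ on }\mathcal U_{k+1}.$$

Take $\mathcal U_1$ as small as desired, and let the diameters tend to zero in a complete metric for $C^\infty$. The common point of the $\mathcal U_k$ is a smooth embedding. It satisfies $E_{\epsilon_k}/\rho_{\epsilon_k}-E_A\ge b_k\ge k\,\eta(\epsilon_k)$ for every $k$. ∎

### B.3 Proof of Theorem 5

**Step 1: one ripple.** Let $x$ be smooth. Take a small coordinate patch on whose closure $K_G<0$, the surface is a graph, and one asymptotic line field is the kernel of $\omega_x=dy_2-m_x\,dy_1$. For smooth $\varphi$ compactly supported in the patch, call
$$\tau_x=\varphi\,\omega_x\otimes\omega_x$$
a *ripple tensor*. The same patch and the same $\varphi$ serve for all smooth $x'$ that are $C^2$-close to $x$, and $\tau_{x'}\to\tau_x$ uniformly as $x'\to x$.

We construct smooth $x_j\to x$ in $C^{2,\alpha}$ and $u_j$ with $\gamma_{x_j}(u_j)\to\tau_x$. Extend $m_x$ from a neighborhood of $\operatorname{supp}\varphi$ to a compactly supported smooth function on the plane. Let $\psi(y)$ be the intercept at $y_1=0$ of the solution of $dy_2/dy_1=m_x$ through $y$. Near $\operatorname{supp}\varphi$, the form $d\psi$ is a nonvanishing multiple of $\omega_x$. In graph coordinates there, we therefore have
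$$\tau_x=\tilde\varphi\,\nabla\psi\otimes\nabla\psi,\qquad \nabla^2h=\operatorname{sym}(\nabla\psi\otimes\zeta),$$
with $\tilde\varphi$ and $\zeta$ smooth. The second identity holds because the level curves of $\psi$ are asymptotic.

Fix $s\in(2+\alpha,3)$ and a cutoff $\chi$ in the patch equal to $1$ near $\operatorname{supp}\varphi$. Set
$$\begin{aligned}
h_j&=h+j^{-s}\chi\cos(j\psi),\\
w_j&=2j^{s-2}\tilde\varphi\cos(j\psi),\\
Z_j&=2j^{s-3}\tilde\varphi\sin(j\psi)\,\zeta-\tfrac1{2j}\tilde\varphi\sin(2j\psi)\nabla\psi .
\end{aligned}$$
Then $\|h_j-h\|_{C^{2,\alpha}}=O(j^{2+\alpha-s})\to0$, and
$$\begin{aligned}
-w_j\nabla^2h_j&=-w_j\nabla^2h+(1+\cos 2j\psi)\,\tau_x+O(j^{-1}),\\
\operatorname{sym}\nabla Z_j&=w_j\nabla^2h-\cos(2j\psi)\,\tau_x+O(j^{s-3}).
\end{aligned}$$
By (B.2), the strains converge uniformly to $\tau_x$.

**Step 2: finitely many ripples.** For a tuple $\mathbf e=(e^1,\dots,e^6)$ of tensors, put $\mathcal I(x,\mathbf e)=\sum_i\mathcal I(x,e^i)$. Let $\mathcal I_*(\cdot,\mathbf e)$ be its lower semicontinuous envelope on the smooth embeddings, for the $C^{2,\alpha}$ topology. Step 1 and (B.1) give
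$$\mathcal I_*(x,\mathbf e)\le\mathcal I(x,\mathbf e+\mathbf c\tau_x)\qquad(\mathbf c\in\mathbb R^6).$$
Choose $x_k\to x$ with $\mathcal I(x_k,\mathbf e+\mathbf c\tau_x)\to\mathcal I_*(x,\mathbf e+\mathbf c\tau_x)$. Since $\tau_{x_k}\to\tau_x$,
$$\mathcal I_*(x,\mathbf e)\le\liminf_k\mathcal I_*(x_k,\mathbf e)\le\lim_k\mathcal I(x_k,\mathbf e+\mathbf c\tau_{x_k})=\mathcal I_*(x,\mathbf e+\mathbf c\tau_x).$$
This inequality can be iterated, and $\mathcal I_*\le\mathcal I$. Hence $\mathcal I_*(x,\cdot)=0$ whenever the ripple tensors and the strains $\gamma_x(u)$ together span a dense subspace of $L^2$.

**Step 3: density of the span.** If $M$ is a sphere, $x$ lifts to $\mathbb R^3$, and $u=-\mathsf Ex$ gives $E_A=0$. Assume that $M$ is not a sphere.

By Thom's jet transversality theorem, a small perturbation of $x$ makes $0$ a regular value of $K_G$. Indeed, among 2-jets, the condition $B=0$ has codimension three, and the condition that $B$ has rank one defines a smooth hypersurface. So $\{K_G=0\}$ is a finite union of circles.

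At one point of each circle, write the surface as a graph $h=\frac k2\xi_2^2+O(|\xi|^3)$ with $k\ne0$. Adding a small localized multiple of $\xi_1^3$ ensures that $\partial_1K_G=k\,h_{111}\ne0$ there. Each circle then has a point where its tangent is not asymptotic. These properties are $C^3$-open, so by approximation we may also assume that $x$ is real analytic. Such embeddings are dense in $\mathcal X_\alpha$.

For such an $x$, let $\mathsf s$ be a symmetric $L^2$ tensor density that annihilates all ripple tensors and all $\gamma_x(u)$. By (B.2), on a graph over a disc,
$$\operatorname{div}\mathsf s=0,\qquad \mathsf s:\nabla^2h=0 .$$
Where $K_G<0$, the squares of the two asymptotic conormals, together with $\nabla^2h$, span the symmetric tensors. So $\mathsf s=0$ there.

Locally $\mathsf s=\operatorname{cof}\nabla^2\phi$ for an Airy function $\phi\in H^2$, which solves the analytic equation
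$$h_{22}\phi_{11}-2h_{12}\phi_{12}+h_{11}\phi_{22}=0 .$$
Each parabolic circle is noncharacteristic for this equation at its chosen point. After subtracting an affine function, $\phi$ vanishes on the side $K_G<0$. Holmgren's theorem [17] states that a distribution solution of a linear analytic equation that vanishes on one side of a noncharacteristic curve vanishes near the curve. Thus $\mathsf s=0$ near that point.

Where $K_G>0$ the equation is elliptic, so $\mathsf s$ is analytic there [17]. Since $M$ is not a sphere, every component of $\{K_G>0\}$ has a parabolic circle in its boundary. Hence $\mathsf s=0$ almost everywhere, and the span is dense.

**Step 4: conclusion.** Let $\mathsf E_1,\dots,\mathsf E_6$ be an orthonormal basis of strains, and put
$$\mathcal F(x)=\sum_i\mathcal I(x,dx^\top\mathsf E_i\,dx).$$
This is the area times the trace of the nonnegative quadratic form $E_A$. By Steps 2 and 3, a dense set of embeddings are limits of smooth $x_k$ with $\mathcal F(x_k)\to0$. This proves the first assertion.

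By upper semicontinuity, the sets $\{\mathcal F<1/k\}$ are open and dense in $\mathcal X_\alpha$. So $\{\mathcal F=0\}$ is a dense $G_\delta$.

Let $x$ belong to this set. Its normal coordinates form a $C^1$ diffeomorphism for small $t$, so (A.10) still holds. Fix $U=\mathsf Ep+u$ with $u$ smooth on $M$. Test with $V=U+t\zeta$, where $\zeta\in C^1$ approximates $-\theta(U)-\nu_0\operatorname{tr}\gamma(U)\,n$ uniformly. Letting $\epsilon\to0$ first, and then improving the approximation, gives
$$\limsup_{\epsilon\to0}E_\epsilon/\rho_\epsilon\le\|\gamma(U)\|_A^2 .$$
The infimum of the right side over $u$ is zero, which proves the second assertion. ∎
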